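\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Critical points of the total $Q$-curvature]
{{\bf Non-ellipsoidal critical points of the total $Q$-curvature for conformal Codazzi structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calO{\mathcal{O}}
\newcommand\pa{\partial}
\newcommand\tr{\operatorname{tr}}
\newcommand\nul{\operatorname{nul}}
\newcommand\re{\operatorname{Re}}
\newcommand\av[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
In every sufficiently large dimension, we construct bounded strictly convex domains other than ellipsoids on which the solution to the projectively invariant Monge--Amp\`ere equation is real analytic up to the boundary. When the boundary is even dimensional, its obstruction density vanishes, so it is a critical point of the total conformal Codazzi $Q$-curvature. Thus Marugame's characterization of ellipsoids in $\R^3$ fails in high dimensions.
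\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^{n+1}$ be a bounded domain with smooth boundary $M$. We assume that it is strictly convex, in the sense that the second fundamental form of $M$ is positive definite. By a theorem of Cheng--Yau \cite{CY}, which extends work of Loewner--Nirenberg \cite{LN}, there is a unique convex $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with
$$
(-u)^{n+3}\det D^2u=1,\qquad u|_M=0.
$$
This function determines the hyperbolic affine sphere and the Blaschke metric of $\Omega$; see \cite{L}. In terms of $\rho=-u^2/2$, the equation reads
\begin{equation}\label{MA}
\det\begin{pmatrix}2\rho&\pa_j\rho\\ \pa_i\rho&\pa_i\pa_j\rho\end{pmatrix}=-1,\qquad \Omega=\{\rho<0\}.
\end{equation}
We call $\Omega$ {\it regular} if $\rho$ is smooth up to $M$. Ellipsoids are regular, since for them $\rho$ is a quadratic polynomial. (Regularity of the graph of $u$, studied for instance in \cite{JW}, is a weaker property.)

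When $n$ is even, there is a local obstruction to regularity. A smooth defining function can in general solve \eqref{MA} only up to an error $\calO\rho^{n/2+1}$, and $\calO|_M$ is a projective invariant called the {\it obstruction density} \cite{M1}. Marugame \cite{M2} introduced the total $Q$-curvature $\overline Q$ of the conformal Codazzi structure on $M$, and identified it with a multiple of the logarithmic coefficient in the volume expansion of the Blaschke metric. He proved that its first variation is
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\overline{Q_t}=k_n\int_M\calO\dot\rho,\qquad k_n\neq0
\end{equation}
(\cite[Theorem 4.1]{M2}), and that the critical points in $\R^3$ are exactly the ellipsoids (\cite[Corollary 4.2]{M2}). He also showed that the second variation at the sphere is semidefinite and vanishes only in the directions of projective transformations.

These results raise the question whether ellipsoids are the only critical points, or the only regular domains, in all dimensions. This is the real counterpart of the problem of obstruction flat boundaries for the complex Monge--Amp\`ere equation (\cite{HMM}, \cite{CE}, \cite{GKLS}). In the complex case, circle bundles provide compact non-spherical obstruction flat hypersurfaces in complex manifolds \cite{EXX}. That source of examples has no analogue in $\R^{n+1}$, where a homogeneous closed convex hypersurface is an ellipsoid. We show that the answer is nevertheless negative.

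\begin{thm}\label{main}
There are constants $n_0$ and $C$ with the following property. For every $n\ge n_0$, the space $\R^{n+1}$ contains more than $(n-n_0)/2$ pairwise projectively inequivalent bounded strictly convex domains, none of them an ellipsoid, for which $M$ is real analytic and the solution $\rho$ to \eqref{MA} is real analytic across $M$. For one of them, all principal curvatures of $M$ lie between $1-Cn^{-1/2}$ and $1+Cn^{-1/2}$.
\end{thm}

\begin{cor}\label{critical}
For every even $n\ge n_0$, there are closed strictly convex hypersurfaces in $\R^{n+1}$ which have vanishing obstruction density and are not ellipsoids. They are critical points of $\overline Q$.
\end{cor}

\begin{cor}\label{threshold}
There is an integer $n_*\ge3$ such that $\R^{n+1}$ contains a regular domain other than an ellipsoid if and only if $n\ge n_*$.
\end{cor}

Our proof gives no numerical value for $n_0$, and we do not determine $n_*$. In particular, the question remains open in $\R^4$ and $\R^5$.

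The domains are perturbations of the unit ball in $\C^d=\R^{2d}$ whose leading term is a multiple of
$$
d^{-1/2}\sum_{a=1}^d\re z_a^m,
$$
where $m$ is large and $d$ is much larger. As $d\to\infty$, this harmonic polynomial behaves like a single Gaussian variable, and \eqref{MA} converges to an equation in two variables. The linearized limit equation has a formal power series solution, which diverges. Truncating the series leaves an error that is exponentially small in $m$, and the cubic term of the equation cancels this error at an exponentially small amplitude. The cancellation is possible because a certain coefficient is positive (Lemma \ref{cubic}). The use of the smallest term of a divergent series is familiar from asymptotics beyond all orders (see \cite{KS}), and our first step is a form of the Lewy rotation (\cite{Y}, \cite{W}).
\medskip

In \S2, we show how to raise the dimension of an example, and we transform \eqref{MA} into an equation with an odd nonlinearity. In \S3, we write this equation in a Banach algebra and pass to the limit $d\to\infty$. In \S4, we find a nonzero nondegenerate solution to the limit equation. The results above are deduced in \S5.
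\medskip

\noindent{\it Notations.} We write $D^2$ for the Hessian and $\Delta=\tr D^2$. The Euler operator $\sum x^i\pa_i$ is denoted by $E$. We put
$$
\Lambda(\nu)=(\nu-1)(\nu-2),\qquad \Lambda=\Lambda(E),\qquad \kappa=\frac{16}{3}.
$$

\section{Preliminaries}
\subsection{Suspension}
We extend $\rho$ to the cone over $\Omega$ in $\R^{n+2}=\{X=(t,x)\}$ as a homogeneous function of degree 2. Then \eqref{MA} becomes $\det D^2\rho=-1$, and the strong convexity of $u$ means that $D^2\rho$ is Lorentzian. Define
$$
\nul(\Omega)=\dim\{v\in\R^{n+2}:\pa_v\rho\ \text{is a linear function}\}.
$$
A projective equivalence of domains lifts to a linear map of the cones with determinant $\pm1$, which preserves $\rho$ by the uniqueness theorem. Hence $\nul(\Omega)$ is a projective invariant. It equals $n+2$ if and only if $\rho$ is a quadratic form, that is, if and only if $\Omega$ is an ellipsoid.

\begin{lem}\label{suspension}
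If $\Omega$ is regular, then so is
$$
\Omega_j=\{(x,y)\in\Omega\times\R^j:|y|<-u(x)\}.
$$
The solution to \eqref{MA} on $\Omega_j$ is $\hat\rho=\rho+|y|^2/2$, and $\nul(\Omega_j)=\nul(\Omega)+j$.
\end{lem}
\begin{proof}
The domain $\Omega_j$ is convex since $-u$ is concave. The Hessian $g=D^2\hat\rho$ has determinant $-1$ and is Lorentzian up to the boundary. By homogeneity, $d\hat\rho=g(X,\cdot)\ne0$ and $g(X,X)=2\hat\rho$. Where $\hat\rho=0$, the form $g$ is therefore positive definite on $\ker d\hat\rho/\R X$, so the boundary is smooth and strictly convex. Where $\hat\rho<0$, it is positive definite on $\ker d\hat\rho$, so $-(-2\hat\rho)^{1/2}$ is convex. Hence $\hat\rho$ is the solution on $\Omega_j$, and the last formula follows.
\end{proof}

\subsection{The Lewy rotation}
Let $\eta=\operatorname{diag}(-1,1,\dots,1)$. For a function $\phi(x)$, we set
$$
\Phi(t,x)=t^2\phi(x/t),\qquad H=\eta\,D^2\Phi,
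$$
and consider the equation
\begin{equation}\label{Lewy}
\tr\operatorname{artanh}H=\sum_{k\ \mathrm{odd}}\frac1k\tr H^k=0.
\end{equation}

\begin{lem}\label{rotation}
There is an absolute constant $\delta_0>0$ with the following property. Let $\phi$ be a real analytic solution to \eqref{Lewy} on $\{|x|<3\}$ such that the operator norm of $H$ is at most $\delta\le\delta_0$.

{\rm (i)} There is a real analytic solution to $\det D^2\rho=-1$ on $\{t>0,\ |x|\le2t\}$, homogeneous of degree 2, with $\|D^2\rho-\eta\|\le3\delta$. The set $\Omega=\{x:\rho(1,x)<0\}$ is a regular domain, and its principal curvatures are $1+O(\delta)$.

{\rm (ii)} Suppose that $\phi=Y+O(|x|^{m+1})$, where $Y$ is a homogeneous polynomial of degree $m\ge3$ with $\det D^2Y\not\equiv0$. Then $\nul(\Omega)=0$.
\end{lem}
\begin{proof}
(i) Set $V=\eta\nabla\Phi$ and $X_\pm=X\pm V$. The map $V$ is homogeneous of degree 1 and $\delta$-Lipschitz on the convex cone $\{|x|<3t\}$. Thus $X\mapsto X_+$ is an analytic diffeomorphism, and by the contraction principle its image contains $\{t>0,\ |x|\le2t\}$. Define
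$$
\rho(X_+)=\tfrac12\eta(X_+,X_-)=\tfrac12\eta(X,X)-\tfrac12\eta(V,V).
$$
Euler's identity gives $\eta(X,dV)=\eta(V,dX)$, so $d\rho=\eta(X_-,dX_+)$. Hence
$$
\eta D^2\rho=(I-H)(I+H)^{-1}.
$$
By \eqref{Lewy}, this matrix has determinant 1, and it is within $3\delta$ of $I$. By homogeneity, $\rho(1,x)$ is then $O(\delta)$-close to $(|x|^2-1)/2$ in $C^2$ on $\{|x|\le2\}$. So $\Omega$ is strictly convex, with the stated curvatures. Since $-(-2\rho(1,x))^{1/2}$ is convex, it is the Cheng--Yau solution.

(ii) If $\pa_v\rho$ is linear, then $(I-H)(I+H)^{-1}v$ is constant. As $H=0$ at $x=0$, the constant is $v$, so $Hv=0$ near $x=0$. Write $v=(v_0,v')$. The terms of degree $m-2$ give $D^2Y\,v'=0$, so $v'=0$. Then $v_0\Phi_{tt}=0$. Since $\Phi_{tt}=\Lambda\phi\not\equiv0$ at $t=1$, we get $v_0=0$.
\end{proof}

From now on we work at $t=1$ and take $f=\Lambda\phi$ as the unknown. With $e_0=\pa_t$ and $\psi=-(E-1)^{-1}f$, we have
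\begin{equation}\label{Hess}
D^2\Phi=f\,e_0\otimes e_0+e_0\otimes\nabla\psi+\nabla\psi\otimes e_0+D^2\phi,
\end{equation}
and \eqref{Lewy} takes the form
\begin{equation}\label{eq-f}
f-\Delta\Lambda^{-1}f-\sum_{k\ge3,\ k\ \mathrm{odd}}\frac1k\tr H^k=0.
\end{equation}

\section{The limit of infinite dimension}
\subsection{A Banach algebra}
Fix an integer $m\ge300$, and write $x=(z_1,\dots,z_d)\in\C^d$. For a polynomial $p$ on $\C=\R^2$, put $\av p=d^{-1}\sum_ap(z_a)$. We call $p$ {\it invariant} if it is unchanged by conjugation and by rotation through $2\pi/m$. The invariant polynomials are spanned by $1$ and
$$
\calB=\{|z|^{2l}\re z^{mk}:k,l\ge0,\ (k,l)\ne(0,0)\}.
$$
Let $y=\re z^m$, $\tau=3/(8m)$ and $\lambda=(m!\,\tau^m/2)^{1/2}$. Note that $\lambda\le1$ and $l!\,\tau^l\le1$ for $l\le m$. We attach a homogeneous polynomial on $\C^d$ to each element of $\calB$:
\begin{equation}\label{generators}
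\begin{aligned}
U&=\tau^{-1}\av{|z|^2},\qquad Y=\lambda^{-1}d^{1/2}\av y,\\
Z_w&=d^{1/4}\bigl(\av w-l!(\tau U)^l\bigr)&&\text{for } w=|z|^{2l},\ 2\le l\le m-1,\\
Z_w&=\av w&&\text{for all remaining } w\in\calB\setminus\{|z|^2,y\}.
\end{aligned}
\end{equation}

We now regard $U,Y,Z_w$ as independent symbols of degrees $2,m,\deg w$. Let $\calA$ be the Banach algebra of power series in these symbols with the weighted $\ell^1$ norm given by
$$
\|U\|=1,\qquad\|Y\|=10,\qquad\|Z_w\|=10^{\deg w}.
$$
This algebra does not depend on $d$. The operator $E$ multiplies each monomial by its degree.

The rotation $z\mapsto e^{i\pi/m}z$ induces an involution $\iota$ of $\calA$, which multiplies the symbol attached to $|z|^{2l}\re z^{mk}$ by $(-1)^k$. Let $\calA^-=\{f:\iota f=-f\}$ be the space of {\it odd} elements. An odd monomial other than $Y$ has degree greater than $m$, and an odd $Z_w$ has degree at least $m+2$. For $\nu\ge m$ we have $\Lambda(\nu)\ge0.99\nu^2$.

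Solving \eqref{generators} for the averages, we express $\av p$ as an element $[p]\in\calA$ for each invariant $p$:
$$
[1]=1,\quad[|z|^2]=\tau U,\quad[y]=\lambda d^{-1/2}Y,\quad[|z|^{2l}]=l!(\tau U)^l+d^{-1/4}Z_{|z|^{2l}}
$$
for $2\le l\le m-1$, and $[w]=Z_w$ otherwise. Thus $\|[w]\|\le2\cdot10^{\deg w}$. The derivations $\pa_w$ with respect to the coordinates $[w]$ are
\begin{gather*}
\pa_y=\lambda^{-1}d^{1/2}\pa_Y,\qquad \pa_{|z|^{2l}}=d^{1/4}\pa_{Z_{|z|^{2l}}}\quad(2\le l\le m-1),\\
\pa_{|z|^2}=\tau^{-1}\pa_U-\sum_{l=2}^{m-1}l\cdot l!(\tau U)^{l-1}\pa_{|z|^{2l}},
\end{gather*}
and $\pa_w=\pa_{Z_w}$ otherwise.

For a vector field $\xi$ and a matrix field $A$ on $\C$, we set
$$
\xi^\sharp=d^{-1/2}(\xi(z_1),\dots,\xi(z_d)),\qquad A^\sharp=\operatorname{diag}(A(z_1),\dots,A(z_d)).
$$
The chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
\nabla\psi&=d^{-1/2}\sum_w\pa_w\psi\,(\nabla w)^\sharp,\\
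D^2\phi&=d^{-1}\sum_w\pa_w\phi\,(D^2w)^\sharp+d^{-1}\sum_{w,w'}\pa_w\pa_{w'}\phi\,(\nabla w)^\sharp\otimes(\nabla w')^\sharp.
\end{aligned}
\end{equation}
We compute products and traces of such expressions by the rules
\begin{equation}\label{rules}
A^\sharp B^\sharp=(AB)^\sharp,\quad A^\sharp\xi^\sharp=(A\xi)^\sharp,\quad\xi^\sharp\cdot\zeta^\sharp=[\xi\cdot\zeta],\quad\tr A^\sharp=d\,[\tr A].
\end{equation}
All fields that occur are equivariant, so the brackets are defined. In this way the left-hand side of \eqref{eq-f} becomes an expression $F_d(f)$ in the symbols. The rules are compatible with $\iota$ and the equation is odd in $f$, so $F_d(f)$ is odd when $f$ is.

\subsection{The limit equation}
The constants in \eqref{generators} are chosen so that
$$
\Delta U=2\kappa m,\qquad|\nabla Y|^2=\lambda^{-2}m^2[|z|^{2m-2}]=G+O(d^{-1/4}),\qquad G:=\kappa m^2U^{m-1}.
$$
Define a derivation $\mathfrak d$ by $\mathfrak dU=\mathfrak dY=\mathfrak dZ_{|z|^4}=0$,
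$$
\mathfrak dZ_{|z|^{2l}}=4l^2Z_{|z|^{2l-2}}\quad(3\le l\le m-1),
$$
and $\mathfrak dZ_w=\lim_{d\to\infty}[\Delta w]$ for the remaining $w$. Since
$$
\Delta(|z|^{2l}\re z^{mk})=4l(l+mk)|z|^{2l-2}\re z^{mk},
$$
the derivation $\mathfrak d$ strictly lowers the degree in the symbols $Z_w$, and $\|\mathfrak dZ_w\|\le(\deg w)^2\|Z_w\|/100$. We put
$$
T_0=(2\kappa m\,\pa_U+G\,\pa_Y^2)\Lambda^{-1},\qquad T=T_0+\mathfrak d\Lambda^{-1}.
$$
Consider an odd monomial of degree $\nu_0+2i$ in which $U$ has exponent $i$. The three terms of $T$ multiply its norm by at most
\begin{equation}\label{factors}
\frac{2\kappa mi}{0.99(\nu_0+2i)^2}\le\frac{\kappa m}{3.96\,\nu_0},\qquad\frac{\kappa}{99},\qquad\frac1{99},
\end{equation}
respectively. So $T$ is bounded on $\calA^-$, and {\it the sum of the three factors is less than $3/4$ when $\nu_0\ge2m$}.

Next we set $b(f)=\pa_Y(E-1)^{-1}f$, $c(f)=G\,\pa_Y^2\Lambda^{-1}f$ and
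$$
h(f)=\begin{pmatrix}-f&m^{-1}G\,b(f)\\-m\,b(f)&c(f)\end{pmatrix},\qquad N(f)=\sum_{k\ge3,\ k\ \mathrm{odd}}\frac1k\tr h(f)^k.
$$
Each entry of $h(f)$ has norm at most $\|f\|$. Hence $\|\tr h(f)^k\|\le(2\|f\|)^k$, uniformly in $m$. The cubic term of $N$ is
\begin{equation}\label{N3}
N_3(f)=\tfrac13\bigl(c(f)^3-f^3\bigr)+G\,b(f)^2\bigl(f-c(f)\bigr).
\end{equation}

\begin{prop}\label{limit}
Fix $m$. For large $d$, the map $F_d$ is holomorphic on the ball $\|f\|<1/10$ in the complexification of $\calA^-$. As $d\to\infty$, it converges uniformly on this ball to
$$
F(f)=f-Tf-N(f).
$$
\end{prop}
\begin{proof}
In this proof $C$ denotes constants which depend only on $m$. We give polynomial functions, vector fields and matrix fields on $\C$ the $\ell^1$ norm of their coefficients in $z,\bar z$, with weight $10^{\deg}$, and we give $e_0$ norm 1. Consider the sums of terms $aA^\sharp$ and of dyads $a\,\xi^\sharp\otimes\zeta^\sharp$, where $a\in\calA$ and $e_0$ may replace $\xi^\sharp$ or $\zeta^\sharp$, with the projective tensor norm. By \eqref{rules}, multiplication is bounded, uniformly in $d$. The trace is bounded by $C$ on sums of dyads, and by $Cd$ on the other terms.

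The norms of $\nabla w$ and $D^2w$ are at most $C(\deg w)10^{\deg w}$ and $C(\deg w)^210^{\deg w}$. If a monomial of degree $\nu$ contains symbols of degrees $\nu_j$ with exponents $n_j$, then
$$
\sum_j n_j\nu_j=\nu,\qquad\sum_j n_j\nu_j^2\le\nu^2.
$$
So the factors of $\deg w$ in \eqref{chain} are absorbed by $(E-1)^{-1}$ in $\psi$ and by $\Lambda^{-1}$ in $\phi$. Moreover, $\pa_y$ contributes a factor $d^{1/2}$, and every other $\pa_w$ contributes at most $d^{1/4}$. By \eqref{Hess} and \eqref{chain}, we thus have $H=H_0+H_1+H_2$, where
$$
H_0=\eta\bigl(f\,e_0\otimes e_0+\pa_Y\psi\,(e_0\otimes\nabla Y+\nabla Y\otimes e_0)+\pa_Y^2\phi\,\nabla Y\otimes\nabla Y\bigr),
$$
$H_1$ is the sum of the other dyads, $H_2$ is the block diagonal part, and
$$
\|H_1\|\le Cd^{-1/4}\|f\|,\qquad\|H_2\|\le Cd^{-1/2}\|f\|.
$$

The trace of \eqref{chain} is
$$
\Delta\phi=\sum_w[\Delta w]\pa_w\phi+d^{-1}\sum_{w,w'}[\nabla w\cdot\nabla w']\pa_w\pa_{w'}\phi.
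$$
In the first sum, the terms of order $d^{1/4}$ coming from $\pa_{|z|^2}$ and $\pa_{|z|^{2l}}$ cancel, because $4l^2(l-1)!=4l\cdot l!$. What remains is $(2\kappa m\pa_U+\mathfrak d)\phi+O(d^{-1/4}\|f\|)$. The second sum is $G\pa_Y^2\phi+O(d^{-1/4}\|f\|)$. Hence $\Delta\Lambda^{-1}\to T$ in operator norm.

In the basis $e_0,\nabla Y/m$, the operator $H_0$ is the matrix $h(f)$ with $G$ replaced by $|\nabla Y|^2$. For large $d$ this gives
$$
\|H_0^j\|\le C(2\|f\|)^j,\qquad\|\tr H_0^k-\tr h(f)^k\|\le Ckd^{-1/4}(2\|f\|)^k.
$$
Expand $H^k$ into words in $H_0,H_1,H_2$, where $k\ge3$. The word $H_2^k$ has trace of norm at most $Cd(Cd^{-1/2}\|f\|)^k$, which is $O(d^{-1/2}\|f\|^k)$. Every other word is a sum of dyads. If it has $r\ge1$ letters different from $H_0$, then it has at most $r+1$ runs of $H_0$, so its trace has norm at most $(Cd^{-1/4})^r(2\|f\|)^k$. Summing over all words, we obtain
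$$
\|\tr H^k-\tr h(f)^k\|\le Ckd^{-1/4}(3\|f\|)^k
$$
for large $d$, uniformly in $k$. Summing over $k$ completes the proof.
\end{proof}

\section{Solution of the limit equation}
In this section we let $m\to\infty$. All estimates are uniform in the multi-index $\mu$ introduced below.

\subsection{The linear part}
For a monomial $Z^\mu$ in the symbols $Z_w$, let $\calA_\mu$ be the closed span of the odd monomials $Z^\mu Y^kU^i$. It is preserved by $T_0$. Let $k_0\in\{0,1\}$ be the least possible value of $k$, and write
$$
\deg(Z^\mu Y^{k_0})=m+e.
$$
Then $e=0$ for $\mu=0$, and $e\ge2$ for $\mu\ne0$. Define
$$
\alpha^e_i=\prod_{l=1}^i\frac{\Lambda(m+e+2l)}{2\kappa ml},\qquad\alpha_i=\alpha_i^0.
$$
For $i\le j$, the ratio $\alpha^e_i/\alpha^e_j$ is nonincreasing in $e$.

The growth of $\alpha_i$ is governed by
$$
r(\sigma)=\frac{(1+2\sigma)^2}{2\kappa\sigma},\qquad\chi(\sigma)=\int_0^\sigma\log r.
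$$
Comparison with a Riemann sum gives $\log\alpha_i=m\chi(i/m)+o(m)$, uniformly for $i\le10m$. For $i\ge10m$ we have $\alpha_{i+1}\ge2\alpha_i$. The roots of $r=1$ are $1/6$ and $3/2$. So $\chi$ increases on $[0,1/6]$, decreases on $[1/6,3/2]$, and increases afterwards. We put
$$
a=\chi(1/6)-\chi(3/2),\qquad a'=\chi(1)-\chi(3/2),
$$
so that $a>a'>0$.

Let $J_\mu\subset\calA_\mu$ be the closed span of the monomials with $k>k_0$ or $i\ge m-1$, and let
$$
v_\mu=Z^\mu Y^{k_0}\sum_{i=0}^{m-1}\alpha_i^eU^i.
$$

\begin{lem}\label{linear}
The operator $I-T_0$ has a bounded inverse $R_\mu$ on $\calA_\mu$. Let $\ell_\mu(q)$ be the coefficient of $Z^\mu Y^{k_0}$ in $R_\mu q$. Then
\begin{equation}\label{ell}
\ell_\mu(Z^\mu Y^{k_0}U^j)=\frac1{\alpha_j^e},\qquad\ell_\mu(Z^\mu Y^{k_0+2}U^j)=\frac{2k_0+1}{\alpha_{j+m}^e}.
\end{equation}
For $q\in J_\mu$ we have $R_\mu q=\ell_\mu(q)v_\mu+S_\mu q$, with
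$$
\|\ell_\mu(q)v_\mu\|\le\exp(am+o(m))\|q\|,\qquad\|S_\mu q\|\le\exp(a'm+o(m))\|q\|.
$$
\end{lem}
\begin{proof}
The subspace $k=k_0$ is invariant under $T_0$. On the quotient, $T_0$ has norm less than $3/4$ by \eqref{factors}. So the part with $k>k_0$ of a solution to $(I-T_0)f=q$ is uniquely determined and has norm at most $4\|q\|$. It contributes to the equation on the subspace $k=k_0$ a term which is divisible by $U^{m-1}$ and has norm at most $\|q\|$.

On this subspace, the equation for the coefficients of $U^i$ is
$$
f_i-\frac{\alpha_i^e}{\alpha_{i+1}^e}f_{i+1}=q_i.
$$
Its only summable solution is $f_i=\sum_{j\ge i}\alpha_i^eq_j/\alpha_j^e$. This proves the invertibility and the first formula in \eqref{ell}. If $q_j=0$ for $j<m-1$, then $f_i=\alpha_i^ef_0$ for $i\le m-1$. The two estimates now follow from the monotonicity in $e$ and from
$$
\sup_{j\ge m-1}\sum_{i<m}\frac{\alpha_i}{\alpha_j}=\exp(am+o(m)),\qquad\sup_{j\ge m}\sum_{m\le i\le j}\frac{\alpha_i}{\alpha_j}=\exp(a'm+o(m)).
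$$

Finally, the Hermite polynomial $P=Y^{k_0+2}-(2k_0+1)U^mY^{k_0}$ is homogeneous and is annihilated by $2\kappa m\pa_U+G\pa_Y^2$. Hence $T_0$ maps $Z^\mu PU^j$ to a multiple of $Z^\mu PU^{j-1}$, and to zero if $j=0$. It follows that $\ell_\mu(Z^\mu PU^j)=0$, which is the second formula in \eqref{ell}.
\end{proof}

\subsection{The cubic term}
The sign of $K$ in the next lemma is the reason why a real solution exists.

\begin{lem}\label{cubic}
For large $m$, the number $K=\ell_0(N_3(v_0))$ is positive, and $f_*=K^{-1/2}v_0$ satisfies
$$
\|f_*\|=\exp(-am/2+o(m)).
$$
The numbers $\gamma_\mu=\ell_\mu(N_3'(f_*)v_\mu)$ satisfy $\gamma_0=3$ and $|\gamma_\mu|\le2/3+o(1)$ for $\mu\neq0$.
\end{lem}
\begin{proof}
For $i=(i_1,i_2,i_3)$ with $0\le i_1,i_2,i_3<m$, put $|i|=i_1+i_2+i_3$ and
$$
\omega_i=\frac{\alpha_{i_1}\alpha_{i_2}\alpha_{i_3}}{\alpha_{m+|i|}},\qquad W=\sum_i\omega_i.
$$
Consider the function
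$$
\chi(\sigma_1)+\chi(\sigma_2)+\chi(\sigma_3)-\chi(1+\sigma_1+\sigma_2+\sigma_3)\quad\text{on }[0,1]^3.
$$
Each of its four terms is largest at $\sigma_*=(1/6,1/6,1/6)$, and this is its only maximum point. Hence
$$
W=\exp\bigl(3m\chi(1/6)-m\chi(3/2)+o(m)\bigr),
$$
and the probability measure $\omega_i/W$ concentrates at $i/m=\sigma_*$.

We have $c(v_0)=0$ and $b(v_0)=\sum_{i<m}\alpha_iU^i/(m+2i-1)$. So \eqref{N3} and \eqref{ell} give
$$
K=\sum_i\omega_i(\beta_i-1),\qquad\beta_i=\frac{\kappa m^2}{(m+2i_1-1)(m+2i_2-1)}\cdot\frac{\alpha_{m+|i|}}{\alpha_{m-1+|i|}}.
$$
The $\beta_i$ are uniformly bounded. As $i/m\to\sigma_*$, they tend to $\kappa(3/4)^2\,r(3/2)=3$. Therefore
$$
K=(2+o(1))W>0.
$$
Since $\|v_0\|=\exp(m\chi(1/6)+o(m))$, we obtain the stated size of $f_*$. Euler's identity for $N_3$ gives $\gamma_0=3$.

Let $\mu\ne0$, so that $e\ge2$. As $c(v_\mu)=0$, we have
$$
N_3'(v_0)v_\mu=-v_0^2v_\mu+G\,b(v_0)^2v_\mu+2G\,b(v_0)\,b(v_\mu)\,v_0.
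$$
Apply $\ell_\mu$, and use $i_3$ for the exponent of $U$ in $v_\mu$. By \eqref{ell}, the three terms give sums over $i$ whose summands are bounded in absolute value by
$$
3\,\theta_i\omega_i,\qquad\beta_i\theta_i\omega_i,\qquad2\beta_{(i_1,i_3,i_2)}\theta_i\omega_i.
$$
Here $\theta_i$ is the larger of the two values, for $j=m+|i|$ and $j=m-1+|i|$, of
$$
\frac{\alpha^e_{i_3}/\alpha^e_j}{\alpha_{i_3}/\alpha_j}\le\prod_{l=i_3+1}^j\frac{\Lambda(m+2l)}{\Lambda(m+2l+2)}=\frac{\Lambda(m+2i_3+2)}{\Lambda(m+2j+2)}.
$$
The right-hand side is at most 1, and it tends to $(4/3)^2/4^2=1/9$ as $i/m\to\sigma_*$. Hence
$$
|\gamma_\mu|\le\frac{(3+3+6)/9+o(1)}{K}\,W=\frac23+o(1).\qedhere
$$
\end{proof}

\subsection{Existence and nondegeneracy}
\begin{prop}\label{solution}
For every sufficiently large $m$, there is a real $f_\infty\in\calA_0$ such that $\|f_\infty\|<1/20$, $F(f_\infty)=0$, the coefficient of $Y$ in $f_\infty$ is nonzero, and $F'(f_\infty)$ is invertible on $\calA^-$.
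\end{prop}
\begin{proof}
Let $f\in\calA_0$. Then $f$ is divisible by $Y$, and $\tr h(f)^k\equiv(-f)^k$ modulo $G$. The same congruence holds for the derivatives with respect to $f$. Hence $N(f)\in J_0$, and $N'(f)$ maps $\calA_\mu$ into $J_\mu$. So Lemma \ref{linear} applies to these terms.

Put $\epsilon=(a-a')/2$, and let $B$ be the closed ball in $\calA_0$ with center $f_*$ and radius $\exp(-\epsilon m)\|f_*\|$. For $f\in B$, the bounds on $N$ and Lemma \ref{cubic} give
\begin{gather*}
\|N'(f)\|\le\exp(-am+o(m)),\\
\|N'(f)-N_3'(f_*)\|\le\exp(-am-\epsilon m+o(m)).
\end{gather*}
Define an operator of rank at most one on $\calA_\mu$ by
$$
\Pi_\mu q=\ell_\mu(N_3'(f_*)q)\,v_\mu.
$$
By Lemma \ref{linear}, we have $\|\Pi_\mu\|\le\exp(o(m))$ and
\begin{equation}\label{rank-one}
\|R_\mu N'(f)-\Pi_\mu\|\le\exp(-\epsilon m+o(m))\qquad(f\in B).
\end{equation}
Also $\Pi_\mu^2=\gamma_\mu\Pi_\mu$, and $|1-\gamma_\mu|\ge1/4$ for large $m$ by Lemma \ref{cubic}. Thus
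$$
(I-\Pi_\mu)^{-1}=I+(1-\gamma_\mu)^{-1}\Pi_\mu
$$
has norm at most $\exp(o(m))$. By \eqref{rank-one}, $I-R_\mu N'(f)$ is invertible for all $\mu$ and all $f\in B$, once $m$ is large.

On $\calA_0$ we have $T=T_0$, so the equation $F(f)=0$ is equivalent to $f=R_0N(f)$. The choice of $f_*$ gives $\ell_0(N_3(f_*))v_0=f_*$. Hence
$$
R_0N(f_*)-f_*=\ell_0\bigl(N(f_*)-N_3(f_*)\bigr)v_0+S_0N(f_*),
$$
and this has norm at most $\exp(-2\epsilon m+o(m))\|f_*\|$. Together with \eqref{rank-one}, this shows that
$$
f\longmapsto f+(I-\Pi_0)^{-1}(R_0N(f)-f)
$$
is a contraction of $B$ into itself. Let $f_\infty$ be its fixed point. Then
$$
f_\infty=\ell_0(N(f_\infty))v_0+S_0N(f_\infty),\qquad\|S_0N(f_\infty)\|=o(\|f_\infty\|).
$$
So $\ell_0(N(f_\infty))\ne0$, and this number is the coefficient of $Y$ in $f_\infty$.

It remains to invert
$$
F'(f_\infty)=I-T_0-N'(f_\infty)-\mathfrak d\Lambda^{-1}.
$$
The last term strictly lowers the degree in the symbols $Z_w$, and the other terms preserve each $\calA_\mu$. The sum of the finitely many $\calA_\mu$ with $\deg Z^\mu<2m$ is therefore invariant. On this sum the operator is block triangular, with the invertible diagonal blocks $(I-T_0)(I-R_\mu N'(f_\infty))$. On the quotient, \eqref{factors} shows that $T+N'(f_\infty)$ has norm at most $3/4+o(1)<1$. Hence $F'(f_\infty)$ is invertible.
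\end{proof}

\section{Construction of the domains}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ as in Proposition \ref{solution}. Constants $C$ may depend on $m$, but not on $d$. By Proposition \ref{limit} and Cauchy's estimate, $F_d\to F$ in $C^1$ near $f_\infty$. So for large $d$, the map $f\mapsto f-F'(f_\infty)^{-1}F_d(f)$ is a contraction of a small ball about $f_\infty$. We obtain real solutions $f_d\in\calA^-$ to $F_d(f_d)=0$, with $f_d\to f_\infty$. In particular, the coefficient of $Y$ in $f_d$ is nonzero for large $d$.

We now substitute the polynomials \eqref{generators} for the symbols. Let $x$ range over the ball of radius 4 in the complexification of $\R^{2d}$. The complexified coordinates satisfy $\sum_a\max(|z_a|,|\bar z_a|)^2\le32$, so
$$
|\av w|\le d^{-1}10^{\deg w}\qquad(w\in\calB).
$$
Thus the value of each symbol is at most $Cd^{-1/2}$ times its norm. For large $d$, the substitution is therefore a continuous homomorphism from $\calA$ to the bounded holomorphic functions on this ball. The function $\phi_d=\Lambda^{-1}f_d$ satisfies $|\phi_d|\le Cd^{-1/2}$ there. By Cauchy's estimate along complex lines, the corresponding matrix $H$ has operator norm at most $Cd^{-1/2}$ on $\{|x|<3\}$.

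After the substitution, \eqref{chain} and \eqref{rules} are true identities for polynomials in the symbols. By continuity, the formal expressions for $\Delta\phi_d$ and $\tr H^k$ become the actual functions. So $\phi_d$ solves \eqref{Lewy}. Moreover, $\phi_d$ is a nonzero multiple of $Y$ modulo $O(|x|^{m+1})$, and $D^2Y$ is invertible when all $z_a$ are nonzero.

By Lemma \ref{rotation}, there is a $d_0$ such that for each $d\ge d_0$ we obtain a regular domain $\Omega^d\subset\R^{2d}$ with
$$
\nul(\Omega^d)=0,\qquad\|D^2\rho-\eta\|\le Cd^{-1/2},
$$
where $\rho$ is analytic across the boundary. Set $n_0=2d_0-1$, and let $n\ge n_0$. For each $d$ with $d_0\le d\le(n+1)/2$, Lemma \ref{suspension} gives a regular domain in $\R^{n+1}$ with analytic $\rho$ and with $\nul=n+1-2d$. These values are distinct and smaller than $n+2$. So the domains are pairwise inequivalent, and none of them is an ellipsoid. Their number is $\lfloor(n-n_0)/2\rfloor+1$. Suspension preserves the bound on $D^2\rho-\eta$, so the largest value of $d$ gives the assertion on the principal curvatures.
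\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
On a regular domain, $\rho$ is a smooth defining function which solves \eqref{MA} exactly. Hence $\calO|_M=0$, and $M$ is a critical point by \eqref{variation}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Consider the set of $n$ for which $\R^{n+1}$ contains a regular domain other than an ellipsoid. It is nonempty by Theorem \ref{main}, and it is stable under $n\mapsto n+1$ by Lemma \ref{suspension}. It does not contain $2$, by \eqref{variation} and \cite[Corollary 4.2]{M2}.
\end{proof}

\end{document}
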